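\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact splitting and merging dynamics of a two-mode Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the splitting of a condensate in the two-mode model when the tunneling coupling decays exponentially with time constant $\tau$. All transition amplitudes are found in closed form, for any atom number $N$, interaction $U$, bias and $\tau$, with no variational or harmonic approximation. The final number distribution is a finite product which covers the whole crossover from a coherent to a fragmented condensate. For a symmetric trap, $U>0$ and even $N$, the probability of missing the equally divided state lies between $q/(1+q)$ and $q$, where $q=e^{-\pi U\tau}$. This gives a sharp adiabaticity condition. For the same case we bound, uniformly in $N$, the effect of starting the ramp at a finite coupling. We also obtain the exact final distribution in the phase model, and the number of atoms left excited when two independent condensates are merged.
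\end{abstract}

\maketitle

\section{Introduction}

When a barrier is raised inside a condensate, repulsion between the atoms favors a state with equal numbers on the two sides and no relative phase. The system can follow this tendency only while tunneling is fast enough. At some point the number fluctuations freeze, and their final distribution decides how long the two halves stay coherent and whether they form a fragmented condensate.

The freezing was discussed early on in \cite{early}, and was treated for an exponentially decaying coupling in a harmonic approximation in \cite{JI}. Menotti, Anglin, Cirac and Zoller \cite{MACZ} used a Gaussian variational ansatz for both the mode functions and the number distribution, and argued that the two evolutions decouple. By comparing the ramp rate with the oscillation frequency, they estimated a frozen variance $\pi/4U\tau$ and an adiabaticity condition $\tau>2\pi/U$, where $U$ is the on-site energy and $\tau$ the time scale of the ramp. They left merging as an open problem. Later work estimated the time at which adiabaticity breaks down \cite{Pezze}, and studied numerically the splitting with self-consistent modes \cite{Streltsov}, optimized ramps \cite{Grond} and merging \cite{YD}. The closest analytic result is due to Sch\"utzhold {\it et al.} \cite{SUXF}, who solved the Bogoliubov equations for an exponential ramp. Their variance applies for $N\to\infty$ at fixed $NU\tau$. It does not reach the fragmented regime, where the fluctuations are of one atom or less.

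In this paper we solve the full $N$-body two-mode problem for the exponential ramp, and replace these estimates by identities and two-sided bounds. For one atom the problem is the Demkov model \cite{Demkov}. For $N$ atoms it is equivalent to the polynomial sector of the third quantum Painlev\'e equation, for which Nagoya found integral solutions \cite{Nagoya}. We use an integrand of his type. Related integrals appear in integrable time-dependent Gaudin models \cite{integrable}, and $q$-deformed and thermal final distributions are known for other models of that family \cite{SunLi}. The integrals have been used to solve related problems with up to four levels \cite{Barik,Adachi}. What we add is a choice of contours that realizes each physical initial state, the evaluation of the complete transition matrix for every $N$, and its consequences for splitting and merging. We are not aware of an earlier derivation of these results.

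In Sec.~\ref{model} we define the model and describe the expected regimes. In Sec.~\ref{solution} we construct the solution and compute its limits at early and late times. Sec.~\ref{distribution} contains the final number distribution. In Sec.~\ref{results} we apply it to the different regimes and compare with earlier work, and in Sec.~\ref{concl} we discuss its scope. Two appendices treat ramps that start at a finite coupling and the passage to the phase model.

\section{Model}\label{model}

\subsection{Two--mode model}

We consider $N$ bosons in two modes $a_{1,2}$ and set $\hbar=1$. The operators $L_x=(a_1^\dag a_2+a_2^\dag a_1)/2$, $L_y=i(a_1^\dag a_2-a_2^\dag a_1)/2$ and $L_z=(a_2^\dag a_2-a_1^\dag a_1)/2$ form an angular momentum. The Hamiltonian is
\begin{equation}\label{H}
H(t)=UL_z^2+\epsilon L_z-2J(t)L_x .
\end{equation}
This is the two-mode Hamiltonian of \cite{MACZ}, with $U=gU_1$, without the small overlap term $U_2$, and with an added bias $\epsilon$. Both $U$ and $\epsilon$ may have either sign.

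Since tunneling depends exponentially on the barrier action, we take $J\propto e^{-t/\tau}$. We choose the origin of time so that $s\equiv J(t)\tau=2e^{-t/\tau}$, and define
\begin{equation}
\lambda=\frac{U\tau}{2},\qquad \nu=\frac{\epsilon\tau}{2},\qquad
q=e^{-2\pi\lambda},\qquad z=e^{-2\pi\nu}.
\end{equation}
The Schr\"odinger equation becomes
\begin{equation}\label{schr}
s\,\partial_s|\Phi\rangle=2i\left(\lambda L_z^2+\nu L_z-sL_x\right)|\Phi\rangle ,
\end{equation}
where $s$ runs from $\infty$ to $0$.

For $s\to\infty$ the eigenstates are
\begin{equation}
|n\rangle_x=\frac{(a_2^\dag+a_1^\dag)^{\bar n}(a_2^\dag-a_1^\dag)^{n}}
{\sqrt{2^N\,n!\,\bar n!}}\,|vac\rangle,\qquad \bar n=N-n ,
\end{equation}
with $n$ atoms in the antisymmetric mode. The unsplit condensate is $|0\rangle_x$. For $s\to0$ the eigenstates are the number states $|m\rangle$, with $k=N/2+m$ atoms in well 2, $\bar k=N/2-m$ atoms in well 1, and energy $E_m=Um^2+\epsilon m$. Our aim is the amplitude $T_{mn}$ for going from $|n\rangle_x$ to $|m\rangle$, and in particular the distribution $P_m=|T_{m0}|^2$.

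\subsection{Qualitative behavior}

For $U>0$ and $\epsilon=0$ there are three regimes. If $U\tau\ll1/N$ the interaction has no time to act, and $P_m$ is binomial. If $1/N\ll U\tau\ll1$ the fluctuations are reduced but still involve many atoms. If $U\tau\gtrsim1$ the discreteness of $m$ matters and the condensate fragments. The Bogoliubov treatment describes the first two regimes, and the phase model the last two. The solution below holds in all three.

\section{Integral solution}\label{solution}

In this Section we write the state as a superposition of products of single-particle orbitals, show that it solves Eq.~(\ref{schr}), and evaluate it at both ends of the process.

\subsection{Ansatz for the state}

To each atom $j$ we assign a sign $\sigma_j=\pm1$ and a complex variable on the contour
\begin{equation}\label{contour}
\theta_j=y_j-i\sigma_j\arctan(\sinh y_j),\qquad -\infty<y_j<\infty .
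\end{equation}
With $\theta_{jl}=\theta_j-\theta_l$ we define
\begin{equation}
b_j=e^{\theta_j/2}a_2^\dag+\sigma_je^{-\theta_j/2}a_1^\dag,\qquad
D_{jl}=\begin{cases}
2\,{\rm sgn}(y_j-y_l)\sinh(\theta_{jl}/2), & \sigma_j=\sigma_l,\\
2\cosh(\theta_{jl}/2), & \sigma_j\neq\sigma_l .
\end{cases}
\end{equation}
Since $|{\rm Im}\,\theta_{jl}|<\pi$, we have ${\rm Re}\,D_{jl}>0$ for $y_j\ne y_l$. Powers of $D_{jl}$ are taken on the principal branch. The ansatz is
\begin{gather}
|I_n(s)\rangle=\frac1{N!}\sum_{\sigma}\int W f\,\prod_j d\theta_j ,\label{I}\\
f=\prod_jb_j\,|vac\rangle,\qquad
W=\prod_{j<l}D_{jl}^{2\gamma}\prod_j e^{-i\sigma_js\cosh\theta_j-i\nu\theta_j},
\qquad\gamma=i\lambda ,\nonumber
\end{gather}
where the sum runs over all choices of signs with exactly $n$ minus signs.

The contour is one of steepest descent. On it
\begin{equation}\label{descent}
-i\sigma s\cosh\theta=-i\sigma s-s\left(\cosh y-{\rm sech}\,y\right),\qquad
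d\theta=(1-i\sigma\,{\rm sech}\,y)\,dy .
\end{equation}
Moreover $|D_{jl}^{2i\lambda}|\le e^{\pi|\lambda|}$ and $|e^{-i\nu\theta_j}|\le e^{\pi|\nu|/2}$. Hence
\begin{equation}\label{dom}
|W|\le {\rm const}\times\prod_je^{-s(\cosh y_j-1)},
\end{equation}
with a constant independent of $s$. This bound controls all the limits taken below.

\subsection{Equation of motion}

Let $\partial_j=\partial/\partial\theta_j$. Commuting $L_z$ and $L_x$ through the factors $b_j$ gives
\begin{equation}\label{Lf}
L_zf=\sum_j\partial_jf,\qquad
L_xf=\sum_j\sigma_j\left(\tfrac12\cosh\theta_j-\sinh\theta_j\,\partial_j\right)f,\qquad
\partial_j^2f=\tfrac14f .
\end{equation}
Next we introduce
\begin{equation}
c_{jl}\equiv2\partial_j\ln D_{jl}=
\frac{e^{\theta_{jl}/2}+\sigma_j\sigma_le^{-\theta_{jl}/2}}
{e^{\theta_{jl}/2}-\sigma_j\sigma_le^{-\theta_{jl}/2}}=-c_{lj}.
\end{equation}
It satisfies $c_{jl}(\partial_j-\partial_l)b_jb_l=(\frac12-2\partial_j\partial_l)b_jb_l$, because both sides equal $(\sigma_le^{\theta_{jl}/2}+\sigma_je^{-\theta_{jl}/2})a_1^\dag a_2^\dag$. Summing over pairs and using Eq.~(\ref{Lf}), we get
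\begin{equation}\label{pair}
\sum_{j<l}c_{jl}(\partial_j-\partial_l)f=\left(\frac{N^2}4-L_z^2\right)f .
\end{equation}
Since $\partial_j\ln W=-i\sigma_js\sinh\theta_j-i\nu+\gamma\sum_{l\ne j}c_{jl}$, Eqs.~(\ref{Lf}) and (\ref{pair}) combine into
\begin{equation}\label{total}
\sum_j\partial_j\left(W\partial_jf\right)=
\left[\frac N4+\frac s2\partial_s+isL_x-i\nu L_z+\gamma\left(\frac{N^2}4-L_z^2\right)\right]Wf .
\end{equation}

For the moment let $\gamma$ be complex with ${\rm Re}\,\gamma>1$. Then $W$ is continuously differentiable, also at $y_j=y_l$, and decays faster than any exponential. The left side of Eq.~(\ref{total}) integrates to zero, so the operator in brackets annihilates $|I_n\rangle$. By Eq.~(\ref{descent}), $|I_n\rangle$ and $\partial_s|I_n\rangle$ are analytic in ${\rm Re}\,\gamma>0$ and continuous up to ${\rm Re}\,\gamma=0$. The identity therefore extends to $\gamma=i\lambda$. It states that
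\begin{equation}
s^{\rho}|I_n(s)\rangle,\qquad \rho=\frac N2+\frac{i\lambda N^2}{2},
\end{equation}
solves Eq.~(\ref{schr}).

\subsection{Low barrier limit}

We need the Gaussian and Laguerre forms of Selberg's integral \cite{FW}. For real $\lambda$ and ${\rm Re}\,\beta>0$ they read
\begin{subequations}
\begin{align}
\frac1{\sqrt{k!}}\int_{\mathbb R^k}\prod_{j<l}|x_j-x_l|^{2i\lambda}\prod_je^{-x_j^2/2}dx_j
&=\frac{(2\pi)^{k/2}\,g_k}{\Gamma(1+i\lambda)^k},\label{mehta}\\
\frac1{\sqrt{k!}}\int_{\mathbb R_+^k}\prod_{j<l}|v_j-v_l|^{2i\lambda}\prod_jv_j^{\beta-1}e^{-v_j}dv_j
&=\frac{g_k}{\Gamma(1+i\lambda)^k}\prod_{l=0}^{k-1}\Gamma(\beta+il\lambda),\label{laguerre}
\end{align}
\end{subequations}
where
\begin{equation}
g_k=\prod_{l=1}^k\frac{\Gamma(1+il\lambda)}{\sqrt l}.
\end{equation}
The splitting of such multiple integrals into Selberg factors at a singular point is a standard device in conformal field theory \cite{DF}.

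For $s\to\infty$ we put $y_j=x_j/\sqrt{2s}$. At fixed $x_j$ we have $\theta_j\sim e^{-i\sigma_j\pi/4}x_j/\sqrt s$ and $b_j\to a_2^\dag+\sigma_ja_1^\dag$. The real exponent in Eq.~(\ref{descent}) tends to $-x_j^2/2$. For equal signs $D_{jl}\sim e^{-i\sigma_j\pi/4}|x_j-x_l|/\sqrt s$, and for opposite signs $D_{jl}\to2$. By Eq.~(\ref{dom}) the rescaled integrand is dominated by a multiple of $\prod_je^{-x_j^2/4+|x_j|}$.

The $N!/(n!\,\bar n!)$ choices of signs contribute equally. A group of $p$ variables with sign $\sigma$ gives the integral (\ref{mehta}) times $(e^{-i\sigma\pi/4}/\sqrt s)^{\,p+i\lambda p(p-1)}$. The pairs with opposite signs give $2^{2i\lambda n\bar n}$. Collecting these factors,
\begin{equation}\label{in}
s^\rho|I_n\rangle=C_n\,e^{-i\alpha_n(s)}\big[\,|n\rangle_x+o(1)\big],
\end{equation}
with
\begin{subequations}
\begin{align}
\alpha_n(s)&=(N-2n)s-\lambda\left(n\bar n+\frac N2\right)\ln s+\frac\lambda2(N-2n)^2\ln2,\\
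C_n&=\frac{2^{\rho}(2\pi)^{N/2}g_ng_{\bar n}}{\Gamma(1+i\lambda)^N}\,
e^{-i\pi(N-2n)/4}\,e^{\pi\lambda(N-1)(N-2n)/4}.
\end{align}
\end{subequations}
Thus $|\Phi_n\rangle=s^\rho|I_n\rangle/C_n$ is a normalized solution that starts in $|n\rangle_x$. It is the only solution with this asymptotic form, because the evolution is unitary.

\subsection{High barrier limit}

To compute $\langle m|I_n\rangle$ we take $a_2^\dag$ from $k$ of the factors $b_j$ (the first group) and $a_1^\dag$ from the other $\bar k$ (the second group). All choices contribute equally. Together with the normalization of $|m\rangle$, this replaces $1/N!$ in Eq.~(\ref{I}) by $1/\sqrt{k!\,\bar k!}$.

We put $y_j=\ln(2v_j/s)$ in the first group and $y_j=-\ln(2v_j/s)$ in the second. After a factor $(2/s)^{N/2}$ is removed, Eq.~(\ref{dom}) bounds the integrand by a multiple of $\prod_jv_j^{-1/2}e^{-v_j}$ for $s\le1$. We may therefore let $s\to0$ at fixed $v_j$. Then $\theta_j-y_j$ tends to $-i\sigma_j\pi/2$ in the first group and to $+i\sigma_j\pi/2$ in the second. There are three kinds of factors.

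(i) If $j$ is in the first group and $l$ in the second, $D_{jl}^{2i\lambda}\sim e^{i\lambda(\theta_j-\theta_l)}$ for all signs. Combined with the bias, this gives $e^{iA\theta_j}$ for each variable of the first group and $e^{-iB\theta_l}$ for each of the second, where
\begin{equation}
A=\lambda\bar k-\nu,\qquad B=\lambda k+\nu,\qquad kA+\bar kB=\frac{\lambda N^2}2-\tau E_m .
\end{equation}

(ii) Including these factors, a variable of the first or second group contributes, respectively,
\begin{equation}
\left(\frac{2v}s\right)^{\frac12+iA}e^{-i\sigma\pi/4}e^{\sigma\pi A/2}e^{-v}\frac{dv}v,\qquad
\sigma\left(\frac{2v}s\right)^{\frac12+iB}e^{-i\sigma\pi/4}e^{\sigma\pi B/2}e^{-v}\frac{dv}v .
\end{equation}

(iii) If $j$ and $l$ are in the same group and $v_j>v_l$, the argument of $D_{jl}$ tends to $-\pi(\sigma_j-\sigma_l)/4$, so that
\begin{equation}
D_{jl}^{2i\lambda}\to\left(\frac{v_j-v_l}{\sqrt{v_jv_l}}\right)^{2i\lambda}e^{\pi\lambda(\sigma_j-\sigma_l)/2}.
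\end{equation}

We now sum over the signs. The phases $e^{-i\sigma\pi/4}$ multiply to $e^{-i\pi(N-2n)/4}$. Number the variables of each group by $r=0,1,\dots$ in decreasing order of $v$. The remaining dependence on the signs factorizes: variable $r$ carries $e^{\sigma\pi[\lambda(N-1-2r)-\nu]/2}$ in the first group, and $\sigma e^{\sigma\pi[\lambda(N-1-2r)+\nu]/2}$ in the second. The sum over all choices with $n$ minus signs is thus independent of the $v_j$. It equals $e^{\pi(kA+\bar kB)/2}e^{-\pi\lambda(N-1)n}K_n(m)$, where
\begin{equation}\label{K}
\sum_{n=0}^NK_n(m)\,x^n=\prod_{r=0}^{k-1}\left(1+x\,z^{-1/2}q^{-r}\right)
\prod_{r=0}^{\bar k-1}\left(1-x\,z^{1/2}q^{-r}\right).
\end{equation}

What is left is a product of two integrals (\ref{laguerre}). Their parameters are $\beta=\frac12+i[A-\lambda(k-1)]=\frac12+i(\lambda-\mu_m)$ and $\beta=\frac12+i[B-\lambda(\bar k-1)]=\frac12+i(\lambda+\mu_m)$, with $\mu_m=2\lambda m+\nu$. We define
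\begin{equation}\label{G}
G_m=\prod_{l=1}^{k}\Gamma\!\left(\tfrac12+il\lambda-i\mu_m\right)
\prod_{l=1}^{\bar k}\Gamma\!\left(\tfrac12+il\lambda+i\mu_m\right).
\end{equation}
Using $(s/2)^{i\tau E_m}=e^{-iE_mt}$, we find
\begin{equation}\label{out}
e^{iE_mt}s^\rho\langle m|I_n\rangle\to
\frac{2^\rho g_kg_{\bar k}}{\Gamma(1+i\lambda)^N}\,e^{-i\pi(N-2n)/4}\,
e^{\pi\lambda N^2/4-\pi\lambda(N-1)n-\pi\tau E_m/2}\,G_mK_n(m).
\end{equation}

\subsection{Transition amplitudes}

Dividing Eq.~(\ref{out}) by $C_n$ gives our main result. For every $N$, $U$, $\epsilon$ and $\tau>0$, the solution that starts as $e^{-i\alpha_n}|n\rangle_x$ ends as $\sum_mT_{mn}e^{-iE_mt}|m\rangle$, with
\begin{equation}\label{T}
\boxed{\;T_{mn}=\frac{g_kg_{\bar k}}{(2\pi)^{N/2}\,g_ng_{\bar n}}\;
e^{\pi\lambda[N-2n(N-1)]/4-\pi\tau E_m/2}\;G_m\,K_n(m)\;}
\end{equation}
For an initial condensate $K_0=1$, and the amplitude is a single product. For general $n$, Eq.~(\ref{K}) is, up to normalization, the generating function of the dual $q$-Krawtchouk polynomials \cite{KLS}. Since Eq.~(\ref{T}) includes the phases, it also determines the collapses and revivals after the splitting.

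\section{Final number distribution}\label{distribution}

\subsection{Closed form}

We write $\binom Nk_q=\prod_{l=1}^k(1-q^{N-k+l})/(1-q^l)$ for the Gaussian binomial coefficient. From $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ and $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$ we get
\begin{equation}
\left|\frac{g_kg_{\bar k}}{g_N}\right|^2=q^{-k\bar k/2}\binom Nk_q,\qquad
|G_m|^2=\frac{\pi^N\cosh\pi\mu_m}{\prod_{l=-\bar k}^{k}\cosh\pi(\nu+l\lambda)} .
\end{equation}
In the last product we use $2\cosh\pi(l\lambda\pm\nu)=e^{\pi(l\lambda\pm\nu)}(1+z^{\pm1}q^l)$ for $l\ge1$. The exponentials multiply to $\exp[\pi\lambda(N^2/4+N/2+m^2)+2\pi\nu m]$. Eq.~(\ref{T}) then gives
\begin{equation}\label{P}
\boxed{\;P_m=\binom Nk_q\,\frac{\cosh\pi\mu_m}{\cosh\pi\nu}\,
\frac{e^{-2\pi\tau E_m}}{\prod_{l=1}^{k}(1+zq^l)\prod_{l=1}^{\bar k}(1+z^{-1}q^l)}\;}
\end{equation}
and, for the other initial states,
\begin{equation}\label{Pmn}
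|T_{mn}|^2=P_m\,K_n(m)^2\,q^{n(2N-n-1)/2}\Big/\binom Nn_q .
\end{equation}

For $N=1$, Eq.~(\ref{P}) reduces to $P_{1/2}=1/(1+e^{\pi\epsilon\tau})$, the known result for the Demkov model. For $N=2$ and $\epsilon=0$, the even states form a Demkov model with level spacing $U$, and Eq.~(\ref{P}) correctly gives $1-P_0=1/(1+e^{\pi U\tau})$. For $U=0$ the distribution is binomial, as it must be for independent atoms.

\subsection{Adding the atoms one at a time}\label{walk}

Eq.~(\ref{P}) is also the outcome of a simple classical process. Start with empty wells, $m=0$, and add the atoms one by one. Each atom makes the Demkov choice in the bias $2Um+\epsilon$ produced by the trap and by the earlier atoms:
\begin{equation}\label{step}
m\to m\pm\tfrac12\quad\text{with probability}\quad
\frac1{1+e^{\pm\pi\tau(2Um+\epsilon)}} .
\end{equation}
This walk is known from the stationary measure of the dynamic exclusion process \cite{BC}.

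To prove that it yields $P_m$ after $N$ steps, let $d=k-\bar k=2m$. Eq.~(\ref{P}) can be written as
\begin{equation}
P(k,\bar k)=\binom Nk_q(1+zq^d)\,F,\qquad
F=\frac{z^dq^{d(d-1)/2}}{\prod_{l=0}^{k}(1+zq^l)\prod_{l=1}^{\bar k}(1+z^{-1}q^l)} .
\end{equation}
One step of the walk, applied to the distribution for $N-1$ atoms, gives
\begin{equation}
\frac{P(k,\bar k-1)}{1+zq^{d+1}}+\frac{zq^{d-1}P(k-1,\bar k)}{1+zq^{d-1}}
=F\left[\binom{N-1}k_q(q^k+zq^d)+\binom{N-1}{k-1}_q(1+zq^k)\right].
\end{equation}
This equals $P(k,\bar k)$ by the two Pascal rules
$\binom Nk_q=q^k\binom{N-1}k_q+\binom{N-1}{k-1}_q=\binom{N-1}k_q+q^{\bar k}\binom{N-1}{k-1}_q$.
Since $P(0,0)=1$, the claim follows by induction. It also gives an independent check that $\sum_mP_m=1$ for every $N$.

\section{Results: different regimes}\label{results}

In this Section we write $a=\pi U\tau$, so that $q=e^{-a}$. Unless stated otherwise, $\epsilon=0$ and $U>0$.

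\subsection{Frozen number fluctuations}

Let $\langle\cdot\rangle_N$ be the average over $P_m$ for $N$ atoms. The mean step of the walk (\ref{step}) is $-\frac12\tanh am$. Hence
\begin{subequations}
\begin{align}
\langle m^2\rangle_{N+1}&=\langle m^2\rangle_N+\tfrac14-\langle m\tanh am\rangle_N ,\label{rec1}\\
\langle\cosh2am\rangle_{N+1}&=\langle\cosh a\cosh2am-\sinh a\tanh am\sinh2am\rangle_N
=q\langle\cosh2am\rangle_N+\sinh a .
\end{align}
\end{subequations}
The second recursion gives the exact moment
\begin{equation}
\langle\sinh^2am\rangle_N=\tfrac14\,(e^a-1)(1-e^{-aN}).
\end{equation}
Since $\sinh^2x\ge x^2$, this bounds the variance from above. For a lower bound we insert $m\tanh am\le am^2$ in Eq.~(\ref{rec1}). For $a\le1$, iteration gives $\langle m^2\rangle_N\ge[1-(1-a)^N]/4a$. Therefore, for every $N$ and $0<a\le1$,
\begin{equation}\label{var}
\sigma_B^2\le\langle m^2\rangle\le\frac{e^a-1}{a}\,\sigma_B^2,\qquad
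\sigma_B^2=\frac{1-e^{-\pi NU\tau}}{4\pi U\tau}.
\end{equation}

The quantity $\sigma_B^2$ is the Bogoliubov variance of \cite{SUXF}, written for two wells. Eq.~(\ref{var}) shows that it holds for the full two-mode dynamics with a relative error of order $U\tau$ at most, uniformly in $N$. For $1/N\ll U\tau\ll1$ the variance is $1/4\pi U\tau$. This confirms the scaling found in \cite{MACZ} and fixes the coefficient. The time scale in \cite{MACZ} refers to the barrier height rather than to $J$. If the two time scales are identified, that estimate is too large by a factor $\pi^2$.

\subsection{Final fragmented condensate}

For even $N$ the final ground state is $|m=0\rangle$. Setting $z=1$ and $k=N/2$ in Eq.~(\ref{P}), we find that it is reached with probability
\begin{equation}\label{wallis}
P_0=w_{N/2},\qquad w_M\equiv\prod_{l=1}^{M}\frac{1-q^{2l-1}}{1-q^{2l}} .
\end{equation}
Every factor is less than one, so $P_0\le w_1=1/(1+q)$. Pairing each denominator with the next numerator instead shows that $P_0>1-q$. Thus, for all even $N$ and all $\tau$,
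\begin{equation}\label{sharp}
\frac1{1+e^{\pi U\tau}}\le1-P_0<e^{-\pi U\tau}.
\end{equation}

To reach the fragmented state with probability $1-\eta$ by an exponential ramp, it is necessary that $\pi U\tau\ge\ln(1/\eta-1)$ and sufficient that $\pi U\tau\ge\ln(1/\eta)$. For $\eta=1\%$ the threshold lies between $U\tau=1.46$ and $1.47$, whatever the atom number. The value $\tau=2\pi/U$ corresponds to $\eta\approx3\times10^{-9}$.

Eq.~(\ref{P}) also gives $P_m\le q^{2m^2-|m|}/\prod_{l\ge1}(1-q^l)$. Together with Eq.~(\ref{sharp}), this implies $\langle m^2\rangle=q+O(q^2)$ as $q\to0$, uniformly in even $N$. The $1/\tau$ law of the Gaussian theories thus crosses over to an exponential.

\subsection{Phase model}

Let $N\to\infty$ through even values, at fixed $U>0$, $\tau$ and $\epsilon$. The Gaussian binomial and the products in Eq.~(\ref{P}) tend to limits independent of $m$, and their ratio is bounded. By dominated convergence the limit is the normalized distribution
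\begin{equation}\label{phase}
P_m^\infty\propto e^{-2\pi\tau(Um^2+\epsilon m)}\cosh\left[\pi\tau\left(Um+\frac\epsilon2\right)\right].
\end{equation}
This is a Gibbs weight at temperature $1/2\pi\tau$, multiplied by a hyperbolic cosine. For $\epsilon=0$ it is the sum of two discrete Gaussians centered at $m=\pm1/4$. Poisson summation then gives $\langle m^2\rangle=1/4\pi U\tau+1/16$, up to terms exponentially small in $1/U\tau$.

In App.~\ref{appB} we show that, for $\epsilon=0$, Eq.~(\ref{phase}) is the exact final distribution of the phase model
\begin{equation}\label{Hphi}
H_\phi=-U\frac{\partial^2}{\partial\phi^2}-E_J(t)\cos\phi,\qquad E_J\propto e^{-t/\tau}.
\end{equation}

\subsection{Attractive interactions}

For $U<0$ the walk (\ref{step}) is driven away from $m=0$. The state stays even under exchange of the wells. Its fidelity with $(|m=N/2\rangle+|m=-N/2\rangle)/\sqrt2$ is therefore the probability that all steps go the same way,
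\begin{equation}
{\cal F}=\prod_{r=1}^{N-1}\frac1{1+e^{-\pi|U|\tau r}}\ \ge\ \exp\left(-\frac1{e^{\pi|U|\tau}-1}\right).
\end{equation}

\subsection{Merging of two condensates}

Since $H$ is real in the number basis, the complex conjugate of $|\Phi_n(-t)\rangle$ solves the problem with growing coupling $J\propto e^{t/\tau}$. Eq.~(\ref{Pmn}) is thus also the probability that two independent condensates in the state $|m\rangle$ merge into one with $n$ excited atoms.

For $m=0$ and $N=2M$, the right side of Eq.~(\ref{K}) is $\prod_{r=0}^{M-1}(1-x^2q^{-2r})$. Only even $n$ occur, and the finite $q$-binomial theorem gives $K_{2l}=(-1)^lq^{l(l+1-N)}\binom Ml_{q^2}$. We insert this in Eq.~(\ref{Pmn}) and use $w_l=\prod_{r=1}^{2l}(1-q^r)/\prod_{r=1}^l(1-q^{2r})^2$. The result is
\begin{equation}\label{merge}
|T_{0,2l}|^2=q^l\,w_l\,w_{M-l}.
\end{equation}

To find the mean we introduce $Y(x)=\sum_lw_lx^l$. The definition of $w_l$ implies $(1-x)Y(x)=(1-qx)Y(q^2x)$, and hence $\ln Y(x)=\sum_{r\ge1}x^r/[r(1+q^r)]$. It follows that $Y(x)Y(qx)=1/(1-x)$ and
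\begin{equation}
\sum_Mx^M\sum_ll\,q^lw_lw_{M-l}=Y(x)\,x\frac{d}{dx}Y(qx)
=\frac1{1-x}\sum_{r\ge1}\frac{q^rx^r}{1+q^r}.
\end{equation}
Reading off the coefficient of $x^M$, and bounding the sum by an integral, we obtain
\begin{equation}\label{nexc}
\langle n\rangle=\sum_{r=1}^{N/2}\frac2{1+e^{\pi U\tau r}}<\frac{2\ln2}{\pi U\tau}.
\end{equation}
The number of atoms outside the merged condensate is bounded independently of $N$. A condensate fraction close to one is already reached for $\tau\gg1/NU$, whereas the exact ground state requires $\tau\gtrsim1/U$.

\subsection{Finite initial coupling}

A real process starts at a finite $J$ and becomes exponential only once the barrier is high. Let $N$ be even, and let $J(t)>0$ be twice continuously differentiable for $t\ge t_0$ and proportional to $e^{-t/\tau}$ for $t\ge t_1\ge t_0$. The system starts in the ground state of $H(t_0)$. We write $r=\dot J/J$, and $\omega=\sqrt{2J(2J+NU)}$ for the plasma frequency.

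In App.~\ref{appA} we prove that for all $t\ge t_1$ the state differs in norm from $|\Phi_0(t)\rangle$, up to a global phase, by at most
\begin{equation}\label{delta}
\delta=\frac{2|r(t_0)|}{\omega(t_0)}+\int_{t_0}^{t_1}\frac{2|\dot r|+14r^2}{\omega}\,dt
+\frac{28}{\omega(t_1)\tau}.
\end{equation}
The probability of any final event then changes by at most $\delta$. For a purely exponential ramp, $\delta=30/[\omega(t_0)\tau]$. The constants are not optimal, but they do not depend on $N$. The early history is therefore irrelevant, provided it is adiabatic and the exponential decay sets in while $\omega\tau\gg1$. A further change $\delta J(t)$ of the coupling after $t_1$ adds at most $N\int|\delta J|\,dt$ to the error, since $\|2L_x\|=N$.

\section{Discussion and conclusions}\label{concl}

We have obtained the complete transition matrix (\ref{T}) of the two-mode model for an exponential ramp. One formula, Eq.~(\ref{P}), describes sudden, number-squeezing and fragmenting processes. For this ramp, the variational estimates of the frozen variance and of the adiabatic time are replaced by the bounds (\ref{var}) and (\ref{sharp}). The same matrix solves the asymmetric, the attractive and the inverse problem.

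These statements are exact for the Hamiltonian (\ref{H}). We have not treated higher modes, the overlap term $U_2$, or losses. In particular, the motion of the mode functions must be adiabatic, which requires $\tau$ to be long compared with the trap period \cite{MACZ}. A time-dependent $U(t)>0$ in a symmetric trap can be absorbed by using $\int U\,dt$ as the time variable. It is then $J/U$ that has to decay exponentially in that variable.

The bound (\ref{delta}) has been proved only for $U>0$, $\epsilon=0$ and even $N$. Finally, Eq.~(\ref{sharp}) is sharp within the family of exponential ramps. Optimized oscillating ramps can be faster \cite{Grond}, and the present solution gives an exact reference against which to measure them.

\appendix

\section{Ramps starting at finite coupling}\label{appA}

In this appendix we prove Eq.~(\ref{delta}). The method is the usual first-order adiabatic expansion \cite{JRS}, with estimates that are uniform in $N$. Throughout, $N$ is even, $\epsilon=0$ and $U,J>0$.

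\subsection{Gap and ground state energy}

In the number basis $H$ is tridiagonal with negative off-diagonal elements, and is symmetric under $m\to-m$. Its ground state $\chi$, of energy $e_0$, is positive and even. The first excited state $\chi_1$, of energy $e_0+\Delta$, changes sign once. It is therefore odd, and can be chosen with $m\chi_1(m)\ge0$. Since $m$ is an integer, $\langle\chi_1|L_z^3|\chi\rangle\ge\langle\chi_1|L_z|\chi\rangle>0$. We take the same matrix element of
\begin{equation}
[H,[H,L_z]]=4J^2L_z+2JU\{L_z,L_x\}=4J^2L_z+2U^2L_z^3-U\{H,L_z\}
\end{equation}
and find $\Delta^2+U\Delta\ge4J^2-2Ue_0+2U^2$. The trial state $(|{-1}\rangle+\sqrt2|0\rangle+|1\rangle)/2$ gives $e_0\le U/2-NJ/\sqrt2$. Hence
\begin{equation}
\tfrac54\Delta^2\ge\Delta^2+U\Delta-U^2\ge4J^2+\sqrt2NJU\ge\omega^2/\sqrt2 ,
\end{equation}
which implies $\Delta\ge3\omega/4$.

We now shift the Hamiltonian to $\tilde H=H+NJ=UL_z^2+X$, where $X=J(N-2L_x)\ge0$. Its lowest eigenvalue is $\kappa=e_0+NJ$. In the ground state,
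\begin{equation}
\Delta\langle L_z^2\rangle\le\tfrac12\langle[L_z,[H,L_z]]\rangle=J\langle L_x\rangle\le NJ/2 .
\end{equation}
Thus $\partial\kappa/\partial U=\langle L_z^2\rangle\le2NJ/3\omega=\frac23\,\partial\omega/\partial U$. Since $\kappa=0$ at $U=0$, we get $\kappa\le2\omega/3<\Delta$.

\subsection{Derivatives of the ground state}

Let $Q=1-|\chi\rangle\langle\chi|$, let $R=Q(\tilde H-\kappa)^{-1}Q$, and let $V=X-\langle\chi|X|\chi\rangle$. From $0\le X\le\tilde H$ and $\kappa<\Delta$ we have $\|R^{1/2}XR^{1/2}\|\le2$ and $0\le\langle\chi|X|\chi\rangle\le\Delta$. Consequently
\begin{equation}
\|R\|=\frac1\Delta,\qquad\|R^{1/2}VR^{1/2}\|\le2,\qquad\|R^{1/2}V\chi\|\le\sqrt{2\Delta}.
\end{equation}
A prime will denote $J\partial/\partial J$, so that $\tilde H'=X'=X$. We define $u=\chi'=-RV\chi$ and $\zeta=Ru$. The bounds above give
\begin{equation}
\|u\|\le\sqrt2,\qquad\|\zeta\|\le\frac{\sqrt2}\Delta,\qquad
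\|RVu\|\le2\sqrt2,\qquad\|RV\zeta\|\le\frac{2\sqrt2}\Delta .
\end{equation}
Differentiating $(\tilde H-\kappa)u=-V\chi$, $(\tilde H-\kappa)\zeta=u$ and $\langle\chi|\zeta\rangle=0$, we get
\begin{equation}
Qu'=u-2RVu,\qquad Q\zeta'=Ru'-RV\zeta,\qquad\langle\chi|\zeta'\rangle=-\langle u|\zeta\rangle .
\end{equation}
Hence $\|Qu'\|\le5\sqrt2$, $\|Q\zeta'\|\le7\sqrt2/\Delta$ and $|\langle\chi|\zeta'\rangle|\le2/\Delta$. With $\Delta\ge3\omega/4$ this yields
\begin{equation}\label{zeta}
\|\zeta\|\le\frac2\omega,\qquad\|\zeta'\|\le\frac{\sqrt{102}}{\Delta}\le\frac{14}\omega .
\end{equation}

\subsection{Comparison of the two evolutions}

The vector $\psi=\chi+ir\zeta$ satisfies
\begin{equation}
(i\partial_t-\tilde H+\kappa)\psi=-\dot r\zeta-r^2\zeta' .
\end{equation}
By unitarity and Eq.~(\ref{zeta}), the distance between $\psi$ and any exact solution, minimized over a global phase, grows at a rate of at most $(2|\dot r|+14r^2)/\omega$.

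For the actual ramp this distance is at most $2|r(t_0)|/\omega(t_0)$ at $t_0$. At $t_1$ it is therefore bounded by the first two terms of Eq.~(\ref{delta}).

For the exponential ramp continued to $t=-\infty$, the distance between $\psi$ and $|\Phi_0\rangle$ vanishes in the far past, by Eq.~(\ref{in}). Along that ramp $\omega(t)\ge\omega(t_1)e^{(t_1-t)/2\tau}$ for $t\le t_1$. The distance at $t_1$ is thus at most $28/[\omega(t_1)\tau]$.

The two ramps have the same $\psi(t_1)$, and the same Hamiltonian afterwards. The triangle inequality proves Eq.~(\ref{delta}).

\section{Two--mode model and phase model}\label{appB}

Fix $U>0$, $t_0$ and the function $E_J(t)=NJ(t)$, set $\epsilon=0$, and let $N\to\infty$ through even values. We regard all states as sequences in $\ell^2(\mathbb Z)$, with no hopping outside $|m|\le N/2$.

The hopping operator $2JL_x$ has norm $E_J$, and each of its elements $\langle m+1|2JL_x|m\rangle$ tends to $E_J/2$. It therefore converges strongly to $E_J\cos\phi$. In the interaction picture with respect to $Um^2$, the Dyson series from $t_0$ to $\infty$ is dominated by the series of $\exp\int_{t_0}^\infty E_J\,dt$. Hence the propagator converges strongly to that of Eq.~(\ref{Hphi}).

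The initial ground states satisfy $U\langle m^2\rangle\le\kappa\le E_J(t_0)$, as the trial state $|m=0\rangle$ shows, so they lie in a compact set. Every limit point is a normalized nonnegative eigenvector of $H_\phi(t_0)$, and is thus its ground state. The final distributions of the two-mode model therefore converge to that of the phase model.

Because Eq.~(\ref{delta}) is uniform in $N$, it survives the limit. The phase model, started in its ground state at $t_0$, ends with a distribution whose total variation distance from Eq.~(\ref{phase}) is at most $30/[\tau\sqrt{2UE_J(t_0)}]$. For $t_0\to-\infty$ the two distributions coincide.

\end{document}
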